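\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath,mathrsfs,a4wide}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\ER}{E_{\mathrm{R}}}

\begin{document}
\title[An extension which splits algebraically, but not strongly]{An
  elementary construction of a singular, admissible extension of
  $\B(E)$ which splits algebraically, but not strongly}
\author{Claude}
\date{Autonomous unpublished manuscript}
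\subjclass[2020]{Primary 46H40, 46M18, 47L10; Secondary 46B10, 46B45}

\begin{abstract}
Kania, Laustsen, and Skillicorn (\emph{J.~Funct.\ Anal.}~2016) used a
Banach space of Read to prove that the algebra~$\B(E)$ of bounded
operators on a Banach space~$E$ may have a singular, admissible
extension with an algebraic splitting and no strong splitting. We give
a short proof which requires only textbook functional analysis,
includes the construction of~$E$, and yields an extension with
one-dimensional kernel. We also show that, for Read's space, their
construction of the extension can be replaced by a single formula.
\end{abstract}
\maketitle

\section{Introduction and the main result}
\noindent
Let $\phi$ be a continuous algebra homomorphism from a Banach
algebra~$\A$ onto a Banach algebra~$\B$. The exact sequence
\[ \{0\}\longrightarrow\ker\phi\longrightarrow\A
   \overset{\phi}{\longrightarrow}\B\longrightarrow\{0\} \]
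is called an \emph{extension} of~$\B$. It is \emph{singular} when all
products in~$\ker\phi$ are zero, and \emph{admissible} when $\phi$ has
a bounded, linear right inverse. It \emph{splits algebraically} when
some right inverse of~$\phi$ is an algebra homomorphism, and it
\emph{splits strongly} when this homomorphism can be chosen
continuous.\smallskip

Bade, Dales, and Lykova~\cite{bdl} studied the Banach algebras for
which algebraic splitting implies strong splitting. Laustsen and
Skillicorn~\cite{LS1} found that the implication can fail for the
algebra~$\B(E)$ of bounded operators on a Banach space~$E$. Their
extension is not admissible; an admissible example was then obtained
by Kania, Laustsen, and Skillicorn \cite[Theorem~1.1]{KLS}. We shall
give a simpler proof of the latter theorem, with the additional
conclusion that the kernel is one-dimensional.

\begin{theorem}\label{mainthm}
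For a suitable Banach space~$E$, there is a singular, admissible
extension
\[ \{0\}\longrightarrow\ker\phi\longrightarrow\A
   \overset{\phi}{\longrightarrow}\B(E)\longrightarrow\{0\}, \]
with $\A$ unital and $\dim\ker\phi=1$, which splits algebraically and
does not split strongly.
\end{theorem}

The proof in~\cite{KLS} has two parts. The first is quoted: it
consists of Read's construction~\cite{read} of a space~$\ER$ for which
$\B(\ER)$ has a discontinuous derivation, and the theorem
of~\cite{LS2} that $\B(\ER)$ is a strongly split extension of the
unitization of~$\ell_2$ with the zero product. The second builds an
extension of this unitization by means of intertwining maps and the
separating space of a map into an uncountable $\ell_1$-sum, and pulls
it back to~$\B(\ER)$.

We replace both parts, using the \emph{coordinatewise} product
on~$\ell_2$. Write $\K$ for the scalar field ($\mathbb{R}$
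or~$\mathbb{C}$), set $\one=(1,1,\ldots)$, and let
\[ H=\{\xi+s\one : \xi\in\ell_2,\ s\in\K\}\subseteq\ell_\infty,\qquad
   \|\xi+s\one\|=\|\xi\|_2+|s|. \]
With the coordinatewise operations, $H$ is a commutative, unital
Banach algebra, and it is reflexive as a Banach space.
Theorem~\ref{mainthm} follows in a few lines from the next result,
which we prove in full.

\begin{theorem}\label{spacethm}
There are a Banach space~$E$ and continuous, unital algebra
homomorphisms $\psi\colon\B(E)\to H$ and $\rho\colon H\to\B(E)$ such
that $\psi\rho$ is the identity on~$H$.
\end{theorem}

A reader who prefers to take \cite{read} and~\cite{LS2} as known, as
is done in~\cite{KLS}, may turn directly to Remark~\ref{readremark}.
It recovers the theorem of~\cite{KLS} for~$\ER$ itself in one
paragraph, independently of the rest of this note.\smallskip

The ingredients have the following origins. The extension in
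Theorem~\ref{mainthm} is Feldman's classical one-dimensional extension
of~$\ell_2$~\cite{feldman}, transferred to~$\B(E)$ in the manner
of~\cite{LS1}. The idea of restricting the action of operators
on~$E^{**}/E$ by means of incomparable James-type norms is Read's.
Where he takes a quotient of a direct sum of James-type spaces, we
impose all the norms on one space of vector-valued sequences. This
space is modelled on the James sum, and we lift operators to it as
Gonz\'alez, Saksman, and Tylli do in \cite[Proposition~2.5]{GST}. The
norms are combined by the device of Davis, Figiel, Johnson, and
Pe\l{}czy\'nski~\cite{DFJP}, which makes the bidual easy to find. They
are built from the modulus of variation~\cite{chanturiya}, a version
of which is also used to define scalar James-type spaces in
\cite[Section~2.2]{frechet}. Finally, Motakis and
Pelczar-Barwacz~\cite{MP} have realized~$H$ as a Calkin algebra; see
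also Liu and Shen~\cite{LiuShen}. Their spaces would serve in
Theorem~\ref{spacethm} too, but they depend on the much deeper
Argyros--Haydon method.

\section{Proof of Theorem~\ref{mainthm}}
\noindent
For $r\in\N$, let $e_r\in H$ be the $r^{\text{th}}$ unit vector, and
let $\chi_r(h)$ be the $r^{\text{th}}$ coordinate of $h\in H$, so that
$\|e_rh\|=|\chi_r(h)|$. We write $c_0(H)$ for the space of norm-null
sequences $f\colon\N\to H$. Elements of~$H$ multiply $H$-valued
sequences term by term.

\subsection*{The Banach space and its bidual}
Fix a sequence $(d_m)_{m\in\N}$ in $\{\one,e_1,e_2,\ldots\}$ which
takes each of these values infinitely often.

\begin{definition}
For a bounded sequence $f\colon\N\to H$ and $m,n\in\N$, set
\begin{gather*}
v_n(f)=\sup_{p_1<\cdots<p_{n+1}}\sum_{j=1}^n\|f(p_j)-f(p_{j+1})\|,\\
N_m(f)=\frac{\|f\|_\infty+v_{(m!)^2}(d_mf)}{m!},\qquad
\|f\|_E=\biggl(\sum_{m=1}^\infty N_m(f)^2\biggr)^{1/2}.
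\end{gather*}
Our space is $E=\{f\in c_0(H):\|f\|_E<\infty\}$.
\end{definition}

Note that $\|f\|_\infty\le\|f\|_E$. Since $v_n(f)\le2n\|f\|_\infty$,
each $N_m$ is an equivalent norm on~$c_0(H)$. The map
$f\mapsto(f,f,\ldots)$ identifies~$E$ with the diagonal of the
$\ell_2$-sum of the spaces $(c_0(H),N_m)$. The diagonal is closed, so
$E$ is a Banach space.

For $h\in H$, let $\overline{h}=(h,h,\ldots)$, and let
$h^{(k)}=(h,\ldots,h,0,0,\ldots)$, where $h$ occurs $k$~times. Then
$N_m(h^{(k)})\le2\|h\|/m!$, and so $\|h^{(k)}\|_E\le4\|h\|$. As $H$ is
reflexive, the bidual of the contraction $f\mapsto f(p)$, $E\to H$, is
a contraction $E^{**}\to H$, which we denote by $F\mapsto F(p)$.

\begin{lemma}\label{bidual}
The map $F\mapsto(F(p))_{p\in\N}$ identifies $E^{**}$ with the vector
space $E\oplus\{\overline{h}:h\in H\}$. Under this identification,
$h^{(k)}\to\overline{h}$ in the weak$^*$ topology as $k\to\infty$.
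\end{lemma}

\begin{proof}
By the Hahn--Banach Theorem, each element of~$E^*$ extends to the
above $\ell_2$-sum, whose dual is the $\ell_2$-sum of the duals. It is
therefore a norm limit of restrictions of elements of
$c_0(H)^*=\ell_1(H^*)$. Hence the functionals $f\mapsto\mu(f(p))$,
where $\mu\in H^*$ and $p\in\N$, span a dense subspace of~$E^*$. It
follows that our map is injective, and that the bounded sequence
$(h^{(k)})_{k\in\N}$ has a weak$^*$ limit, which is mapped
to~$\overline{h}$.

It remains to show that $f=(F(p))_{p\in\N}$ has the stated form for
each $F\in E^{**}$. By Goldstine's Theorem, $f$ is the termwise weak
limit of a net in~$E$ bounded by~$\|F\|$. The norm of~$H$ is weakly
lower semicontinuous, so each~$N_m$, and hence $\|\cdot\|_E$, is lower
semicontinuous for termwise weak convergence. Thus $\|f\|_E\le\|F\|$.
In particular, $v_{(m!)^2}(f)\le m!\,\|F\|$ for the infinitely
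many~$m$ with $d_m=\one$. If $f$ were not Cauchy, it would have a
subsequence whose consecutive terms are at least some $\epsilon>0$
apart, and then $v_n(f)\ge n\epsilon$ for all~$n$, contrary to this
estimate. So $f$ has a limit $h\in H$, and $f-\overline{h}\in E$
because $\|\overline{h}\|_E<\infty$.
\end{proof}

\subsection*{The operators on $E$}
Lemma~\ref{bidual} allows us to define
\[ \Theta(T)h=\lim_{p\to\infty}(T^{**}\overline{h})(p)\in H\qquad
   (T\in\B(E),\ h\in H). \]
This expression is linear in~$T$ and in~$h$, and its norm is at most
$4\|T\|\,\|h\|$. The next lemma is the heart of the proof. It exploits
the fact that, for a sequence which jumps $(m!)^2$ times between two
values, the norms $N_l$ with $l\ne m$ add up to much less than~$m!$.

\begin{lemma}\label{keylemma}
Let $T\in\B(E)$, $h\in H$, and $r\in\N$. If $\chi_r(h)=0$, then
$\chi_r(\Theta(T)h)=0$.
\end{lemma}

\begin{proof}
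We may suppose that $\|h\|\le1$. Set $c=\chi_r(\Theta(T)h)$ and
$a(k,p)=\chi_r\bigl((Th^{(k)})(p)\bigr)$. Since $Th^{(k)}$ belongs
to~$c_0(H)$ and tends weak$^*$ to $T^{**}\overline{h}$, we have
\[ \lim_{p\to\infty}a(k,p)=0\quad(k\in\N)\qquad\text{and}\qquad
   \lim_{p\to\infty}\lim_{k\to\infty}a(k,p)=c. \]
Take $m$ with $d_m=e_r$, put $n=(m!)^2$, and let $\epsilon>0$. By
choosing the integers $p_1<k_1<p_2<\cdots<k_n<p_{n+1}$ one at a time,
each sufficiently large, we can arrange that
\begin{equation}\label{hump}
 |a(k_i,p_j)-c|<\epsilon\quad(j\le i)\qquad\text{and}\qquad
 |a(k_i,p_j)|<\epsilon\quad(j>i).
\end{equation}
Let $x=\sum_{i=1}^n(-1)^ih^{(k_i)}\in E$. For $1\le j\le n$,
\eqref{hump} shows that
\[ \chi_r\bigl((Tx)(p_j)-(Tx)(p_{j+1})\bigr)
   =\sum_{i=1}^n(-1)^i\bigl(a(k_i,p_j)-a(k_i,p_{j+1})\bigr) \]
lies within $2n\epsilon$ of $(-1)^jc$. Consequently
\[ \|Tx\|_E\ge\frac{v_n(e_r\,Tx)}{m!}\ge m!\,(|c|-2n\epsilon). \]

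On the other hand, $x$ takes only the values $0$ and $(-1)^nh$, and it
changes value at most $n$~times. Hence $\|x\|_\infty\le1$ and
$v_{(l!)^2}(d_lx)\le\min\{(l!)^2,(m!)^2\}$ for each $l\in\N$.
Moreover, $d_mx=0$ because $e_rh=0$. Therefore
\[ \|x\|_E\le\sum_{l=1}^\infty N_l(x)
   \le\sum_{l=1}^\infty\frac1{l!}+\sum_{l<m}l!
      +\sum_{l>m}\frac{(m!)^2}{l!}\le5\,(m-1)!, \]
the three sums being at most $2$, $2\,(m-1)!$, and
$m!\sum_{j\ge1}(m+1)^{-j}=(m-1)!$, respectively. The two estimates
give $|c|-2n\epsilon\le5\|T\|/m$. As $\epsilon$ was arbitrary,
$|c|\le5\|T\|/m$. This holds for infinitely many~$m$, so $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~{\normalfont\ref{spacethm}}]
Define a bounded, linear map $\psi\colon\B(E)\to H$ by
$\psi(T)=\Theta(T)\one$; then $\psi(I)=\one$. For $h\in H$ and
$r\in\N$, Lemma~\ref{keylemma} applied to $h-\chi_r(h)\one$ gives
$\chi_r(\Theta(T)h)=\chi_r(\psi(T))\chi_r(h)$. Thus
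$\Theta(T)h=\psi(T)h$. Given $S,T\in\B(E)$, use Lemma~\ref{bidual} to
write $T^{**}\overline{\one}=f+\overline{\psi(T)}$ with $f\in E$.
Since $S^{**}f=Sf$ is a null sequence,
\[ \psi(ST)=\Theta(S)\psi(T)=\psi(S)\psi(T). \]

For $h\in H$ and $f\in E$, the commutativity of~$H$ ensures that
$N_m(hf)\le\|h\|N_m(f)$ for all~$m$. Hence $\rho(h)f=hf$ defines a
continuous, unital algebra homomorphism $\rho\colon H\to\B(E)$. Taking
weak$^*$ limits in $\rho(h)\one^{(k)}=h^{(k)}$, we obtain
$\rho(h)^{**}\overline{\one}=\overline{h}$, and so $\psi(\rho(h))=h$.
\end{proof}

\subsection*{The extension}
We now carry Feldman's example over to~$\B(E)$.

\begin{proof}[Proof of Theorem~{\normalfont\ref{mainthm}}]
Take $E$, $\psi$, and~$\rho$ from Theorem~\ref{spacethm}. Then
$\M=\psi^{-1}[\ell_2]$ is a closed ideal with $\B(E)=\M\oplus\K I$.
Extend the functional $\xi\mapsto\sum_r\chi_r(\xi)$ from~$\ell_1$ to a
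(discontinuous) linear functional~$\tau$ on~$\ell_2$, and give
$\M\oplus\K$ the product
\[ (S,s)(T,t)=\bigl(ST,\tau\psi(ST)\bigr). \]
It is associative, since both bracketings of a triple product have the
form $(RST,\tau\psi(RST))$. It is bounded, since
$|\tau\psi(ST)|\le\|\psi(S)\|_2\|\psi(T)\|_2$ by the Cauchy--Schwarz
inequality. So $\M\oplus\K$ is a Banach algebra under a multiple of
the norm $\|T\|+|t|$. Let $\A$ be its unitization, and define a
continuous, surjective algebra homomorphism by
\[ \phi\colon\ (T,t)+\lambda1_{\A}\mapsto T+\lambda I,\quad
   \A\to\B(E). \]
Its kernel $\{0\}\oplus\K$ is one-dimensional and has the zero
product. The right inverse $T+\lambda I\mapsto(T,0)+\lambda1_{\A}$,
where $T\in\M$, is bounded and linear, and the right inverse
$T+\lambda I\mapsto(T,\tau\psi(T))+\lambda1_{\A}$ is an algebra
homomorphism. Thus the extension is singular and admissible, and it
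splits algebraically.

Finally, let $\theta$ be any algebra homomorphism which is a right
inverse of~$\phi$. On~$\M$ it has the form $\theta(T)=(T,\beta(T))$,
where $\beta$ is linear and $\beta(ST)=\tau\psi(ST)$. Each $\rho(e_r)$
is an idempotent in~$\M$, so $\beta(\rho(e_r))=\tau(e_r)=1$. Hence
$\beta\rho$ takes the value~$n$ at the vector $e_1+\cdots+e_n$, whose
norm is~$\sqrt{n}$. Since $\rho$ is continuous, $\theta$ is not.
\end{proof}

\begin{remark}\label{readremark}
Read's space can be treated just as quickly if we allow an
infinite-dimensional kernel, as in~\cite{KLS}. In this remark $\ell_2$
carries the \emph{zero} product, and $\ell_2^\sim$ is its unitization.
By \cite[Theorem~1.2]{LS2}, there are continuous algebra homomorphisms
$\psi\colon\B(\ER)\to\ell_2^\sim$ and
$\rho\colon\ell_2^\sim\to\B(\ER)$ such that $\psi\rho$ is the
identity. Set $\M=\psi^{-1}[\ell_2]$, so that $\B(\ER)=\M\oplus\K I$
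and $\psi(ST)=0$ for $S,T\in\M$. We combine two objects that are used
separately in~\cite{LS1}: a bounded, linear surjection
$q\colon\ell_1\to\ell_2$ and the standard bilinear pairing
$\langle\cdot,\cdot\rangle$ on~$\ell_2$.

Give $\M\oplus\ell_1\oplus\K$ the bounded product
\[ (S,x,s)(T,y,t)=
   \bigl(ST,\,0,\,\langle\psi(S),\psi(T)-qy\rangle\bigr). \]
It is associative because both bracketings of a triple product have
the form $(RST,0,0)$. The projection onto~$\M$ is a homomorphism whose
kernel has the zero product, and $T\mapsto(T,0,0)$ is a bounded,
linear right inverse of it. If $\sigma$ is any linear right inverse
of~$q$, then $T\mapsto(T,\sigma\psi(T),0)$ is a multiplicative right
inverse. Unitizing, we obtain a singular, admissible extension
of~$\B(\ER)$ which splits algebraically. A strong splitting would be
given on~$\M$ by $\theta(T)=(T,\alpha(T),\beta(T))$, with
$\alpha\colon\M\to\ell_1$ bounded and linear. For $\xi,\eta\in\ell_2$,
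we have $\rho(\xi)\rho(\eta)=0$, and so
\[ 0=\theta(\rho(\xi))\,\theta(\rho(\eta))
    =\bigl(0,\,0,\,\langle\xi,\eta-q\alpha\rho(\eta)\rangle\bigr). \]
Then $q\alpha\rho$ would be the identity on~$\ell_2$, and $\alpha\rho$
would embed $\ell_2$ isomorphically into~$\ell_1$. The Schur property
of~$\ell_1$ rules this out.
\end{remark}

\end{document}
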